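\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,a4wide,lmodern,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}

\title[The sharp threshold for the Darboux equation]{The sharp H\"older threshold for weak solutions to the Darboux equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

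\begin{abstract}
Cao, Hirsch and Inauen proved that for $\theta>1/2$ the weak $C^{1,\theta}$ solutions of the Darboux equation correspond to the $C^{1,\theta}$ isometric immersions of a surface into $\R^3$. We show that this correspondence holds if and only if $\theta>1/3$, and that it extends to the endpoint class $C^1\cap W^{4/3,3}$. For $\theta=1/3$ there are weak solutions which come from no isometric immersion, and for every $\theta<1/3$ there is an isometric immersion with a component which is not a weak solution. The threshold is caused by a cubic term in the connection form of the metric $g-du^2$.
\end{abstract}

\maketitle

\section{Introduction}

The Darboux equation
\begin{equation}\label{e:darboux}
\det\nabla_g^2u=K_g\,(1-|du|_g^2)
\end{equation}
reduces the isometric immersion problem for surfaces to a single scalar equation. In it, $g$ is a $C^2$ metric on a planar domain $\Omega$ with Gaussian curvature $K_g$, and $\nabla^2_gu$ is the covariant Hessian regarded as an endomorphism. Every component $u=\br\cdot\be$, $|\be|=1$, of a smooth isometric immersion $\br:(\Omega,g)\to\R^3$ solves \eqref{e:darboux}. If $\Omega$ is simply connected, every smooth solution with $|du|_g<1$ arises in this way; see \cite{HH}.

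Whether such curvature identities survive at low regularity is a central question in the study of $C^{1,\theta}$ isometric immersions. The flexibility discovered by Nash and Kuiper \cite{Nash,Kuiper} is now known for surfaces in the range $\theta<1/3$, by \cite{CHI-NK} following \cite{CDS,DIS}. Closed surfaces of positive curvature are rigid for $\theta>2/3$ \cite{Borisov,CDS}. In between, the exponent $1/2$ is critical for the agreement of the tangential and the Levi-Civita connection along a prescribed boundary \cite{DI,CI}.

Cao, Hirsch and Inauen \cite{CHI} gave a distributional meaning to
\begin{equation}\label{e:operator}
\D_g(u):=\left(\frac{\det\nabla_g^2u}{(1-|du|_g^2)^{3/2}}-\frac{K_g}{(1-|du|_g^2)^{1/2}}\right)dV_g
\end{equation}
for $u\in C^{1,\theta}$ with $\theta>1/2$, and proved that the solutions of $\D_g(u)=0$ correspond to isometric immersions as in the smooth case. Newell and Nguyen \cite{NN} then established Cartan's structural equations for frames in $C^0\cap H^{1/2}$, and deduced a related curvature identity for isometric embeddings in $C^1\cap H^{3/2}$. Both works multiply a function by the derivative of an equally rough function, and this requires half a derivative.

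In this paper we show that the true threshold for the Darboux equation is $1/3$. To compare the two sides of it we need a definition that can be stated at any regularity. Fix a standard radial mollifier $\Phi$ and write $u_\eps=u*\Phi_\eps$.

\begin{definition}[Weak solutions]\label{d:weak}
A function $u\in C^1(\Omega)$ with $|du|_g<1$ is a \emph{weak solution} of \eqref{e:darboux} if $\D_g(u_\eps)\to0$ as distributions on $\Omega$ when $\eps\to0$.
\end{definition}

For $\theta>1/2$ this is the notion of \cite{CHI}, by Proposition 3.1 of that paper. We prove in Proposition \ref{p:extension} below that $\D_g$ extends continuously to $C^{1,\theta}$ for every $\theta>1/3$. In this range, therefore, any sequence of smooth functions converging in $C^{1,\theta'}$, $\theta'>1/3$, can replace $u_\eps$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $1/3<\theta\le1$, let $\Omega\subset\R^2$ be a bounded, simply connected domain, and let $g\in C^2(\bar\Omega;\R^{2\times2}_{\rm sym})$ be a metric.
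\begin{itemize}
\item[(1)] Let $\br\in C^1(\Omega;\R^3)$ be an isometric immersion of $(\Omega,g)$ and $\be$ a unit vector. If $u=\br\cdot\be$ belongs to $C^{1,\theta}_{loc}(\Omega)$ and $|du|_g<1$, then $u$ is a weak solution of \eqref{e:darboux}.
\item[(2)] For every weak solution $u\in C^{1,\theta}_{loc}(\Omega)$ there is $\phi\in C^{1,\theta}_{loc}(\Omega;\R^2)$ such that $(\phi,u)$ is an isometric immersion of $(\Omega,g)$. If $\Omega$ is Lipschitz, $u\in C^{1,\theta}(\bar\Omega)$ and $|du|_g<1$ on $\bar\Omega$, then $\phi\in C^{1,\theta}(\bar\Omega;\R^2)$.
\end{itemize}
\end{theorem}

The exponent cannot be lowered in either statement.

\begin{theorem}\label{t:sharp}
\leavevmode
\begin{itemize}
\item[(1)] For every $0<\theta<1/3$ there are an isometric immersion $\br\in C^{1,\theta}(\bar B_1;\R^3)$ of the Euclidean unit disc, a unit vector $\be$ and $\varphi\in C_c^\infty(B_1)$ such that $u=\br\cdot\be$ satisfies $|du|<1$ on $\bar B_1$ and
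\[
\limsup_{\eps\to0}\big|\D_g(u_\eps)[\varphi]\big|=\infty .
\]
\item[(2)] Let $\Omega$ and $g$ be as in Theorem \ref{t:main}, and let $\underline u\in C^\infty(\R^2)$ satisfy $|d\underline u|_g<1$ on $\bar\Omega$. Then $\underline u$ is a limit in $C^{1,1/3}(\bar\Omega)$ of weak solutions. If $\underline u$ does not solve \eqref{e:darboux}, then no function sufficiently close to $\underline u$ in $C^1(\bar\Omega)$ is a component of a $C^1$ isometric immersion of $(\Omega,g)$.
\end{itemize}
\end{theorem}

Hence, for every metric, the correspondence holds in $C^{1,\theta}$ if and only if $\theta>1/3$. The proof also shows that $\D_g$ has no continuous extension to $C^{1,1/3}$, see Remark \ref{r:besov}.

We obtain Theorem \ref{t:main} from an endpoint result in the class
\[
X(\Omega)=C^1(\Omega)\cap W^{4/3,3}_{loc}(\Omega),
\]
which contains $C^{1,\theta}_{loc}$ for $\theta>1/3$ as well as $C^1\cap H^{3/2}_{loc}$. By a \emph{development} of a continuous metric $h$ we mean a locally Lipschitz map $\phi:\Omega\to\R^2$ with $D\phi^tD\phi=h$ and $\det D\phi>0$ almost everywhere. If $h=g-du^2$, then $(\phi,u)$ induces the metric $g$.

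\begin{theorem}\label{t:endpoint}
Let $\Omega$ and $g$ be as in Theorem \ref{t:main}, and let $u\in X(\Omega)$ satisfy $|du|_g<1$. Then $u$ is a weak solution of \eqref{e:darboux} if and only if $g-du^2$ has a development. Every such development belongs to $W^{4/3,3}_{loc}(\Omega;\R^2)$.
\end{theorem}

\begin{remark}\label{r:scope}
(a) We do not decide whether Theorem \ref{t:main}(1) alone holds in all of $C^{1,1/3}$. It does hold in the closure of the smooth functions in that space, by Proposition \ref{p:necessary}. We also claim no rigidity below $2/3$: at low regularity we cannot multiply \eqref{e:operator} by a function of $du$.

(b) Regularity of $\phi$ up to the boundary requires some assumption on $\Omega$. On a slit annulus with the Euclidean metric, $u=c|x|$ is a solution for $0<c<1$. In polar coordinates the development is $\nu\rho\,e^{i\alpha/\nu}$ with $\nu=\sqrt{1-c^2}$, and it jumps across the slit unless $1/\nu$ is an integer.
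\end{remark}

As in \cite{CHI}, we work with the metric $h=g-du^2$, but we replace conformal coordinates by a moving frame (compare \cite{NN}). Then $\D_g(u)=d\omega$, where the connection form $\omega$ depends on $u$ only through $\nabla u$ and its derivative. Since $\nabla u$ is a gradient, one more integration by parts is available than for a general metric. As a result, the change of $\omega$ between the scales $\eps$ and $\eps/2$ is the sum of an exact form, the divergence of a term of size $\eps^{2\theta}$, and a cubic term of size $\eps^{3\theta-1}$. The cubic terms are summable when $\theta>1/3$. To integrate the frame we remove the exact forms by a change of gauge. What is left of the connection has the regularity of the derivative of a $C^{0,2\theta}$ function, and can be multiplied by the $C^{0,\theta}$ frame.

The same cubic term is responsible for Theorem \ref{t:sharp}, because it does not average out on three resonant waves. It plays the role of the energy flux in Onsager's problem \cite{CET,CCFS}. Lacunary sums of waves were used to prove sharpness in \cite{CCFS} and, for Jacobian and Hessian determinants, in \cite{BN,BJ}. For Theorem \ref{t:sharp}(1) we insert the waves into the convex integration scheme of \cite{CHI-NK}.

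Section \ref{s:prelim} collects notation and elementary estimates. The operator $\D_g$ is extended to $X(\Omega)$ in Section \ref{s:weak}, and its vanishing is related to flatness in Section \ref{s:flat}. Theorems \ref{t:main} and \ref{t:endpoint} are deduced in Section \ref{s:proof}, and Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}. The appendix contains the convex integration stage.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $\|\cdot\|_0$ for the supremum norm and $a\odot b=\sym(a\otimes b)$, and we sum over repeated indices. A $2$-form $F$ acts on test functions by $F[\varphi]=\int\varphi F$. For a matrix field $A=(A^k_l)$, $\Div A$ is the $1$-form $\partial_kA^k_l\,dx^l$. A function $v$ is \emph{admissible} on a set if $|dv|_g<1$ there, and we put $\nu=\nu_v=(1-|dv|_g^2)^{1/2}$. Constants $C$ may depend on $g$, on $\Phi$, on the subdomains involved and on a positive lower bound for $\nu$.

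A function $u\in C^1(\Omega)$ lies in $X(\Omega)$ if
\[
\int_V\int_V\frac{|\nabla u(x)-\nabla u(y)|^3}{|x-y|^3}\,dx\,dy<\infty\qquad\text{for all }V\subset\subset\Omega .
\]
Convergence in $X(\Omega)$ means convergence in $C^1(\bar V)$ and in the corresponding seminorm, for all such $V$. The space $H^{3/2}_{loc}$ is defined by the same integral with a square in the numerator, so $C^1\cap H^{3/2}_{loc}\subset X(\Omega)$.

\subsection{The curvature of $g-dv^2$}
If $v$ is smooth and admissible and $h=g-dv^2$, then $dV_h=\nu\,dV_g$, and $K_h=\nu^{-2}K_g-\nu^{-4}\det\nabla_g^2v$ by \cite[Lemma 2.1.2]{HH}. (The formula passes from smooth to $C^2$ metrics by approximation.) Thus
\begin{equation}\label{e:curv}
\D_g(v)=-K_h\,dV_h .
\end{equation}
If $\vartheta=\vartheta^1+i\vartheta^2$ is a positively oriented orthonormal coframe of a metric $k$, its connection form is the unique real $1$-form $\omega$ with $d\vartheta=-i\omega\wedge\vartheta$, and $d\omega=-K_k\,dV_k$. We write $\omega_k$ for the connection form of the coframe $\vartheta^a=(k^{1/2})_{al}\,dx^l$. It has the form $\omega_k=P(k)\partial k$, linear in the first derivatives of $k$, with $P$ smooth on positive definite matrices.

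\subsection{Mollification}
The kernel $\Phi\geq 0$ is smooth, radial, supported in $B_1$ and of integral one. For $u\in C^1(\Omega)$, $V\subset\subset\Omega$ and $\eps<\dist(V,\partial\Omega)$ put
\[
m_\eps(x)=\eps+\Big(\fint_{B_\eps(x)}|\nabla u(y)-\nabla u(x)|^2dy\Big)^{1/2},\qquad
I_\eps(u)=\int_V\int_{B_\eps(x)}\frac{|\nabla u(y)-\nabla u(x)|^3}{|x-y|^3}\,dy\,dx .
\]
As $\eps\to0$ we have $m_\eps\to0$ uniformly on $V$, and $I_\eps(u)\to0$ if $u\in X(\Omega)$.

\begin{lemma}\label{l:moll}
For $\eps/2\le\eps'\le\eps$ we have on $V$
\begin{equation}\label{e:moll}
\eps^{-1}|u_{\eps'}-u_\eps|+|\nabla u_{\eps'}-\nabla u_\eps|+\eps\,(1+|D^2u_{\eps'}|)\le Cm_\eps .
\end{equation}
Moreover, with $\eps_j=2^{-j}\eps$,
\begin{equation}\label{e:sum}
\sum_{j\ge0}\eps_j^{-1}\int_Vm_{\eps_j}^3\,dx\le C\big(\eps^2+I_\eps(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
Mollification preserves affine functions. By Poincar\'e's inequality there is an affine $\ell$ with gradient $\nabla u(x)$ such that $\fint_{B_\eps(x)}|u-\ell|\le C\eps\,m_\eps(x)$. Replacing $u$ by $u-\ell$ and putting all derivatives on the kernel gives \eqref{e:moll}. For \eqref{e:sum} use Jensen's inequality and $\sum_{\eps_j>|x-y|}\eps_j^{-3}\le C|x-y|^{-3}$.
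\end{proof}

\subsection{Developments}
We use the rigidity estimate of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}: for a bounded Lipschitz domain $U\subset\R^2$ and $f\in W^{1,2}(U;\R^2)$ there is $Q\in SO(2)$ with $\|Df-Q\|_{L^2}\le C\|\dist(Df,SO(2))\|_{L^2}$. The constant is invariant under dilations, and uniform over uniformly bi-Lipschitz images of $U$.

\begin{lemma}\label{l:dev}
Let $h$ be a continuous metric on $\Omega$.
\begin{itemize}
\item[(1)] If $\phi$ is a development of $h$ and $B=B_\eps(x)\subset\subset\Omega$, there is a matrix $M$ with
\[
\fint_B|D\phi-M|^2\le C\fint_B|h-h(x)|^2,
\]
where $C$ depends only on upper and lower bounds for $h$ on $B$.
\item[(2)] Let $V_n$ be an increasing sequence of domains with union $\Omega$, and let $h_n\to h$ locally uniformly. If each $h_n$ has a development on $V_n$, then $h$ has one on $\Omega$.
\end{itemize}
\end{lemma}

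\begin{proof}
(1) Almost everywhere $D\phi\in SO(2)h^{1/2}$, so $\dist(D\phi\,h(x)^{-1/2},SO(2))\le C|h-h(x)|$. Apply the rigidity estimate to $\phi\circ h(x)^{-1/2}$ on the ellipse $h(x)^{1/2}B$.

(2) After translations, a subsequence of the developments converges weakly-$*$ in $W^{1,\infty}_{loc}$ to some $\phi$. Convexity gives $D\phi^tD\phi\le h$, and weak continuity of the Jacobian gives $\det D\phi=\sqrt{\det h}$. Together these force $D\phi^tD\phi=h$.
\end{proof}

\section{The Darboux operator above the exponent $1/3$}\label{s:weak}

The aim of this section is the following statement.

\begin{proposition}\label{p:extension}
If $u\in X(\Omega)$ is admissible, then $\D_g(u):=\lim_{\eps\to0}\D_g(u_\eps)$ exists as a distribution. If $u^n\to u$ in $X(\Omega)$ and the $u^n$ are admissible, then $\D_g(u^n)\to\D_g(u)$.
\end{proposition}

For $u\in C^2$ the limit is the classical expression \eqref{e:operator}. Since mollifications converge in $X(\Omega)$, the limit does not depend on $\Phi$.

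We first write $\D_g$ as an exterior derivative. Let $\vartheta$ be the coframe given by $g^{1/2}$. For a function $v$ write $dv=p_1\vartheta^1+p_2\vartheta^2$, so that $(p_1,p_2)=g^{-1/2}\nabla v$, and set $p=p_1+ip_2$. Define
\begin{equation}\label{e:frame}
\eta(v)=\vartheta-\frac{p}{1+\nu}\,dv,\qquad
\omega(v)=\frac{\omega_g}{\nu}+\frac{p_1\,dp_2-p_2\,dp_1}{\nu(1+\nu)} .
\end{equation}

\begin{lemma}\label{l:frame}
If $v\in C^1$ is admissible, $\eta(v)$ is a positively oriented orthonormal coframe of $g-dv^2$. If $v$ is also smooth, then
\[
d\eta(v)=-i\,\omega(v)\wedge\eta(v),\qquad d\omega(v)=\D_g(v).
\]
\end{lemma}

\begin{proof}
Where $p=0$ we have $\eta=\vartheta$. Near a point with $p\ne0$ write $p=\rho e^{i\alpha}$ and $e^{-i\alpha}\vartheta=e^1+ie^2$. Then $dv=\rho e^1$ and $e^{-i\alpha}\eta=\nu e^1+ie^2$, which proves the first claim.

Let $v$ be smooth and $\kappa=\omega_g+d\alpha$. Then $de^1=\kappa\wedge e^2$ and $de^2=-\kappa\wedge e^1$, and $d(dv)=0$ reads $d\rho\wedge e^1=-\rho\,\kappa\wedge e^2$. Hence
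\[
d(\nu e^1)=\Big(\frac{\rho^2}{\nu}+\nu\Big)\kappa\wedge e^2=\frac\kappa\nu\wedge e^2,\qquad de^2=-\frac\kappa\nu\wedge\nu e^1 .
\]
So the connection form of $\eta$ is $\kappa/\nu-d\alpha=\omega_g/\nu+(1/\nu-1)\,d\alpha$, which equals $\omega(v)$. The equation $d\eta=-i\omega\wedge\eta$ is trivial in the interior of $\{p=0\}$, and so holds everywhere by continuity. The last identity is \eqref{e:curv}.
\end{proof}

In coordinates,
\[
\omega(v)=c^k(x,\nabla v)\,d(\partial_kv)+b_l(x,\nabla v)\,dx^l,
\]
where $c^k(x,y)$ and $b_l(x,y)$ are defined for $|y|_g<1$, are smooth in $y$, and are $C^1$ in $x$ together with their $y$-derivatives. Since $d\big((1/\nu-1)d\alpha\big)=\nu^{-3}dp_1\wedge dp_2$ in the $p$-plane, we have
\begin{equation}\label{e:f}
f:=\partial_{y_1}c^2-\partial_{y_2}c^1=\frac{1}{\nu^3\sqrt{\det g}},\qquad
f_{y_k}=\frac{3g^{kl}y_l}{\nu^5\sqrt{\det g}} .
\end{equation}
The next lemma underlies both the positive and the negative results.

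\begin{lemma}\label{l:increment}
Let $v$ and $v+w$ be smooth and admissible on a compact set. Put $v^t=v+tw$ and $H=1+|D^2v|+|D^2w|$. Then on that set
\begin{equation}\label{e:increment}
\omega(v+w)-\omega(v)=ds+T,\qquad T=\Div A+E,
\end{equation}
where $s$ is a real function,
\[
|s|\le C|\nabla w|,\qquad|\nabla s|\le CH,\qquad|T|\le C|\nabla w|H,\qquad|A|\le C|w|H,
\]
and
\begin{equation}\label{e:cubic}
E=\int_0^1w\,\det D^2v^t\,\big(f_{y_2}dx^1-f_{y_1}dx^2\big)(x,\nabla v^t)\,dt+O\big(|w|H+|\nabla w|\big).
\end{equation}
\end{lemma}

\begin{proof}
All $v^t$ are admissible by convexity. In this proof, coefficients are evaluated at $(x,\nabla v^t)$, and subscripts on $v^t$ and $w$ denote derivatives. The $l$-th component of $\frac{d}{dt}\omega(v^t)$ is
\[
c^kw_{kl}+c^k_{y_m}w_mv^t_{kl}+(b_l)_{y_m}w_m
=\partial_l(c^kw_k)+f\,(w_1v^t_{2l}-w_2v^t_{1l})+\big((b_l)_{y_m}-c^m_{x_l}\big)w_m .
\]
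Let $s=\int_0^1c^kw_k\,dt$, and let $T$ be the integral in $t$ of the last two terms. The bounds on $s$, $\nabla s$ and $T$ follow. Since $\partial_1v^t_{2l}=\partial_2v^t_{1l}$,
\[
f\,(w_1v^t_{2l}-w_2v^t_{1l})=\partial_1(fw\,v^t_{2l})-\partial_2(fw\,v^t_{1l})
-w\,f_{y_m}\big(v^t_{m1}v^t_{2l}-v^t_{m2}v^t_{1l}\big)+O(|w|H).
\]
The first two terms define $A$. The third is $w f_{y_2}\det D^2v^t$ for $l=1$ and $-wf_{y_1}\det D^2v^t$ for $l=2$.
\end{proof}

Let $u\in C^1(\Omega)$ be admissible, $V\subset\subset\Omega$, $\eps$ small and $\eps/2\le\eps'\le\eps$. Apply the lemma on $\bar V$ with $v=u_\eps$ and $w=u_{\eps'}-u_\eps$. By \eqref{e:moll} and the inequality $m\le\eps^{1/2}+m^3/\eps$,
\begin{equation}\label{e:dyadic}
|s|+\eps|\nabla s|\le Cm_\eps,\qquad|A|+\eps|T|\le Cm_\eps^2,\qquad|A|+|E|\le C\big(\eps^{1/2}+\eps^{-1}m_\eps^3\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:extension}]
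Let $\varphi\in C_c^\infty(V)$. For smooth $v$ we have $\D_g(v)[\varphi]=-\int d\varphi\wedge\omega(v)$, so the term $ds$ in \eqref{e:increment} does not contribute. Any $\eps'<\eps$ is reached from $\eps$ by finitely many halvings and one last step of ratio at least $1/2$. Summing \eqref{e:dyadic} over these steps with the help of \eqref{e:sum}, we find
\begin{equation}\label{e:cauchy}
\big|\D_g(u_{\eps'})[\varphi]-\D_g(u_\eps)[\varphi]\big|\le C\|\varphi\|_{C^2}\big(\eps^{1/2}+I_\eps(u)\big)\qquad(0<\eps'<\eps).
\end{equation}
Hence the limit exists. If $u^n\to u$ in $X(\Omega)$, then \eqref{e:cauchy} holds for $u^n$ with a uniform constant, and $I_\eps(u^n)\to I_\eps(u)$. For fixed $\eps$ we also have $\D_g(u^n_\eps)[\varphi]\to\D_g(u_\eps)[\varphi]$. Let first $\eps'\to0$, then $n\to\infty$, and finally $\eps\to0$.
\end{proof}

\section{Weak solutions and flatness}\label{s:flat}

\subsection{Flat metrics give weak solutions}
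This direction rests on the quadratic commutator estimate of \cite{CET}, which was brought to isometric immersions in \cite{CDS}.

\begin{proposition}\label{p:necessary}
Let $u\in C^1(\Omega)$ be admissible, and suppose that $\int_Vm_\eps^3\,dx=o(\eps)$ for every $V\subset\subset\Omega$. If $h=g-du^2$ has a development, then $u$ is a weak solution.
\end{proposition}

\begin{proof}
Let $\phi$ be a development, $\br=(\phi,u)$ and $V\subset\subset\Omega$. By Lemma \ref{l:dev}(1), for $x\in V$ and small $\eps$ there is a matrix $M$ with
\begin{equation}\label{e:oscr}
\fint_{B_\eps(x)}|D\br-M|^2\le Cm_\eps(x)^2 .
\end{equation}
Therefore $|D^2\br_\eps|\le Cm_\eps/\eps$. The expression $(D\br^tD\br)_\eps-D\br_\eps^tD\br_\eps$ at $x$ does not change when $M$ is subtracted from $D\br$, so it is bounded by $Cm_\eps^2$. Since $D\br^tD\br=g$ and $|g_\eps-g|\le C\eps^2$, the tensors
\[
k=g-du_\eps^2,\qquad k'=D\phi_\eps^tD\phi_\eps,\qquad R=k-k'=g-D\br_\eps^tD\br_\eps
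\]
satisfy $|R|\le Cm_\eps^2$ and $|\partial k|+|\partial k'|\le Cm_\eps/\eps$ on $V$. For small $\eps$ both $k$ and $k'$ are uniformly positive definite on $V$. Thus $\phi_\eps$ is a local diffeomorphism and $k'$ is flat. By \eqref{e:curv}, $\D_g(u_\eps)=d(\omega_k-\omega_{k'})$, and
\[
\omega_k-\omega_{k'}=\partial\big(P(k)R\big)-\big(\partial P(k)\big)R+\big(P(k)-P(k')\big)\partial k' .
\]
Consequently, for $\varphi\in C_c^\infty(V)$,
\[
|\D_g(u_\eps)[\varphi]|\le C\|\varphi\|_{C^2}\int_V\big(m_\eps^2+\eps^{-1}m_\eps^3\big)dx\to0 .\qedhere
\]
\end{proof}

\subsection{Weak solutions give flat metrics}

\begin{proposition}\label{p:sufficient}
Let $\Omega$ be simply connected and let $u\in X(\Omega)$ be a weak solution. Then $h=g-du^2$ has a development.
\end{proposition}

\begin{proof}
The domain $\Omega$ is exhausted by smooth simply connected subdomains. By Lemma \ref{l:dev}(2) it suffices to find a development on one such subdomain $V$. Choose another one, $V'$, with $V\subset\subset V'\subset\subset\Omega$. Norms are taken on $V'$ unless otherwise indicated.

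\emph{Step 1: a change of gauge.} Let $\eps_j=2^{-j}\eps_0$ with $\eps_0$ small, and abbreviate $m_j=m_{\eps_j}$, $\eta_j=\eta(u_{\eps_j})$ and $\omega_j=\omega(u_{\eps_j})$. By Lemma \ref{l:increment},
\[
\omega_{j+1}-\omega_j=ds_j+T_j,\qquad T_j=\Div A_j+E_j .
\]
The numbers $a_j=\eps_j^{-1/3}\|m_j\|_{L^3}$ form an $\ell^3$ sequence by \eqref{e:sum}, and \eqref{e:dyadic} gives
\begin{equation}\label{e:norms}
\|s_j\|_{L^3}\le C\eps_j^{1/3}a_j,\qquad
\|A_j\|_{L^{3/2}}+\eps_j\|T_j\|_{L^{3/2}}\le C\eps_j^{2/3}a_j^2,\qquad
\sum_j\|E_j\|_{L^1}<\infty .
\end{equation}
Define
\[
S_j=\sum_{l<j}s_l,\qquad\zeta_j=e^{iS_j}\eta_j,\qquad\tilde\omega_j=\omega_j-dS_j=\omega_0+\sum_{l<j}T_l .
\]
By Lemma \ref{l:frame},
\begin{equation}\label{e:gauge}
d\zeta_j=-i\,\tilde\omega_j\wedge\zeta_j .
\end{equation}
From \eqref{e:moll} and \eqref{e:dyadic} we get $|\zeta_j|\le C$, $|\zeta_{j+1}-\zeta_j|\le Cm_j$ and $|\nabla\zeta_j|\le C\sum_{l\le j}m_l/\eps_l$. Therefore
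\begin{equation}\label{e:zeta}
\sup_{j\ge l}\|\zeta_j-\zeta_l\|_{L^3}+\eps_l\|\nabla\zeta_l\|_{L^3}\le C\eps_l^{1/3}\tilde a_l,\qquad
\tilde a_l:=\sum_n2^{-|n-l|/3}a_n,
\end{equation}
and $(\tilde a_l)\in\ell^3$ by Young's inequality. In $L^3$ we have $S_j\to S$ and $\zeta_j\to\zeta=e^{iS}\eta(u)$.

By \eqref{e:norms} and the embedding $L^1\subset W^{-1,3/2}$, the forms $\tilde\omega_j$ converge in $W^{-1,3/2}$ to a real form $\tilde\omega$. Since $u$ is a weak solution, $d\tilde\omega=\lim d\omega_j=0$. Hence $\tilde\omega=d\gamma$ for a real distribution $\gamma$ on $V'$. As $\Delta\gamma\in W^{-2,3/2}$, we have $\gamma\in L^{3/2}_{loc}(V')$.

\emph{Step 2: a commutator estimate.} For $\delta<\dist(V,\partial V')$ and $1$-forms $T,Z$ let
\[
[T,Z]_\delta=(T\wedge Z)_\delta-T_\delta\wedge Z_\delta\qquad\text{on }V,
\]
where the subscript $\delta$ denotes mollification. We claim that, uniformly in $\delta$ and $j\ge l$,
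\begin{equation}\label{e:comm}
\|[T_l,\zeta_j]_\delta\|_{L^1(V)}\le C\big(a_l^2\tilde a_l+\|E_l\|_{L^1}\big).
\end{equation}
The right-hand side is summable in $l$. To prove the claim, split
\[
[T_l,\zeta_j]_\delta=[T_l,\zeta_j-\zeta_l]_\delta+[E_l,\zeta_l]_\delta+[\Div A_l,\zeta_l]_\delta .
\]
The first two terms are bounded by H\"older's inequality, \eqref{e:norms} and \eqref{e:zeta}. The third is of the type treated by DiPerna and Lions \cite{DL}. For scalar functions $A$ and $Z$,
\[
\big((\partial_kA\,Z)_\delta-(\partial_kA)_\delta Z_\delta\big)(x)
=\int\partial_k\Phi_\delta(z)A(x-z)\big(Z(x-z)-Z_\delta(x)\big)dz-(A\,\partial_kZ)_\delta(x).
\]
Here $\|Z(\cdot-z)-Z_\delta\|_{L^3(V)}\le2\delta\|\nabla Z\|_{L^3}$ for $|z|\le\delta$, and $\|\nabla\Phi_\delta\|_{L^1}\le C/\delta$. So the third term has $L^1(V)$ norm at most $C\|A_l\|_{L^{3/2}}\|\nabla\zeta_l\|_{L^3}\le Ca_l^2\tilde a_l$. This proves \eqref{e:comm}.

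\emph{Step 3: integration of the frame.} Mollifying \eqref{e:gauge} gives
\[
d(\zeta_j)_\delta+i(\tilde\omega_j)_\delta\wedge(\zeta_j)_\delta=-i[\omega_0,\zeta_j]_\delta-i\sum_{l<j}[T_l,\zeta_j]_\delta .
\]
Let $j\to\infty$ with $\delta$ fixed. By \eqref{e:comm} and dominated convergence in $l$,
\[
d\big(e^{i\gamma_\delta}\zeta_\delta\big)=e^{i\gamma_\delta}\big(d\zeta_\delta+i\,d\gamma_\delta\wedge\zeta_\delta\big)
=-ie^{i\gamma_\delta}\Big([\omega_0,\zeta]_\delta+\sum_l[T_l,\zeta]_\delta\Big),
\]
and \eqref{e:comm} holds with $\zeta$ in place of $\zeta_j$. Each commutator on the right tends to zero in $L^1(V)$ as $\delta\to0$, because $\omega_0$, $T_l$ and $\zeta$ are bounded. Since $|e^{i\gamma_\delta}|=1$, dominated convergence shows that the whole right-hand side tends to zero in $L^1(V)$. On the other hand, $e^{i\gamma_\delta}\zeta_\delta\to e^{i\gamma}\zeta$ in $L^1(V)$.

Thus the bounded form $e^{i(\gamma+S)}\eta(u)$ is closed, and equals $d\phi$ for a Lipschitz map $\phi:V\to\mathbb C$. At almost every point $d\phi$ is a rotation of the positively oriented $h$-orthonormal coframe $\eta(u)$. Hence $\phi$ is a development.
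\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:endpoint}}\label{s:proof}

\subsection{Proof of Theorem \ref{t:endpoint}}
For $u\in X(\Omega)$, \eqref{e:sum} gives $\int_Vm_\eps^3\,dx=o(\eps)$. The equivalence therefore follows from Propositions \ref{p:necessary} and \ref{p:sufficient}. If $\phi$ is a development, \eqref{e:oscr} shows that $G_j=D\phi_{\eps_{j+1}}-D\phi_{\eps_j}$ satisfies $|G_j|+\eps_j|\nabla G_j|\le Cm_{\eps_j}$. By \eqref{e:sum} and the dyadic characterization of $W^{1/3,3}=B^{1/3}_{3,3}$, we conclude that $D\phi=D\phi_{\eps_0}+\sum_jG_j\in W^{1/3,3}_{loc}$.

\subsection{Proof of Theorem \ref{t:main}}
Since $\theta>1/3$, we have $u\in X(\Omega)$ in both statements.

For (1), let $\phi$ be the orthogonal projection of $\br$ onto $\be^\perp$. Then $D\phi^tD\phi=g-du^2>0$, so the continuous function $\det D\phi$ has constant sign. For one of the two orientations of $\be^\perp$, the map $\phi$ is a development, and Theorem \ref{t:endpoint} applies.

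For (2), let $\phi$ be the development given by Theorem \ref{t:endpoint}. By Lemma \ref{l:dev}(1), the mean square oscillation of $D\phi$ on $B_\eps(x)$ is at most $C\eps^{2\theta}$, locally uniformly. Campanato's criterion gives $\phi\in C^{1,\theta}_{loc}$, and $(\phi,u)$ is an isometric immersion. Under the additional assumptions, $C$ is uniform over all discs in $\Omega$. Then $|D\phi(x)-D\phi(y)|\le C|x-y|^\theta$ whenever $4|x-y|\le\dist(x,\partial\Omega)$. On a Lipschitz domain the usual chaining of discs extends this to all $x,y\in\Omega$.

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

\subsection{Three resonant waves}
Fix unit vectors $\xi_1,\xi_2,\xi_3\in\R^2$ with sum zero, and consider the doubly periodic function
\[
W(y)=\sum_{k=1}^3\cos(\xi_k\cdot y).
\]
We have $\det D^2W=\frac34\sum_{k<l}\cos(\xi_k\cdot y)\cos(\xi_l\cdot y)$, so $W\det D^2W$ has mean value $9/16$. Since $\Phi$ is radial,
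\[
\big(W(\mu\,\cdot)\big)_\eps=\hat\Phi(\eps\mu)\,W(\mu\,\cdot),\qquad\hat\Phi(s):=\int\Phi(y)\cos(sy_1)\,dy .
\]
Here $|\hat\Phi|\le1$, $\hat\Phi(0)=1$ and $\hat\Phi(\infty)=0$.

In this section $\|\cdot\|$ is the norm of $H^{-3}(\Omega)=H^3_0(\Omega)^*$. Recall that functions in $H_0^3(\Omega)$, extended by zero, belong to $C^{1,1/2}(\R^2)$. For $v$ admissible on $\bar\Omega$ and $\rho\in L^1(\Omega)$ define $\cL_v(\rho)\in H^{-3}(\Omega)$ by
\[
\cL_v(\rho)[\varphi]=\frac9{16}\int_\Omega\rho\,\frac{\langle dv,d\varphi\rangle_g}{\nu_v^5\sqrt{\det g}}\,dx .
\]
It depends continuously on $(v,\rho)\in C^1(\bar\Omega)\times L^1(\Omega)$.

\begin{lemma}\label{l:waves}
Let $\tau_n,\mu_n>0$ with $\tau_n\to0$ and $\tau_n^3\mu_n\ge1$, and let $a\in C(\bar\Omega)$. Let $v_n,w_n$ be smooth, with $v_n\to v$ in $C^1(\bar\Omega)$ and $v$ admissible on $\bar\Omega$. Suppose that, uniformly on $\bar\Omega$,
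\begin{equation}\label{e:waves}
D^2v_n=o(\tau_n\mu_n),\qquad D^kw_n=\tau_n\mu_n^{k-1}\big(a\,(D^kW)(\mu_n\,\cdot)+o(1)\big)\quad(k=0,1,2).
\end{equation}
Then
\[
\frac{\D_g(v_n+w_n)-\D_g(v_n)}{\tau_n^3\mu_n}\to\cL_v(a^3)\qquad\text{in }H^{-3}(\Omega).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:increment} to $v_n$ and $w_n$. We have $H\le C\tau_n\mu_n$, so $A$ and the remainder in \eqref{e:cubic} are $O(\tau_n)=o(\tau_n^3\mu_n)$. Moreover $\nabla(v_n+tw_n)\to\nabla v$ uniformly, and
\[
w_n\det D^2(v_n+tw_n)=\tau_n^3\mu_n\big(t^2a^3\,(W\det D^2W)(\mu_n\,\cdot)+o(1)\big).
\]
Hence $E/(\tau_n^3\mu_n)$ converges weakly-$*$ in $L^\infty$ to $\frac3{16}a^3(f_{y_2}dx^1-f_{y_1}dx^2)(x,\nabla v)$. Now pair with $-d\varphi$ and use \eqref{e:f}. The convergence is uniform for $\varphi$ in the unit ball of $H_0^3$, because these functions are bounded in $W^{2,1}$ and their gradients form a precompact subset of $L^1$.
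\end{proof}

\subsection{Proof of Theorem \ref{t:sharp} (1)}
Here $g$ is Euclidean, all maps are defined on $\R^2$, and $\Omega=B_1$. Fix a nonzero $\chi\in C_c^\infty(B_1)$ with $\chi\geq0$. Let $n_1=(1,0)$, $n_2=(1,1)$, $n_3=(0,1)$ and $H_0=\sum_jn_j\otimes n_j$. We need the following variant of the stage of \cite{CHI-NK}, in which the slowest oscillation is prescribed. It is proved in the appendix.

\begin{proposition}\label{p:stage}
For every integer $J\ge2$ there are positive constants $\varrho,c,\kappa,\delta_*,C$ with the following property. Let $0<\delta\le\delta_*$ and $\lambda\ge1$, and set $\sigma=\delta^{-1/J^2}$, $\mu=\sigma\lambda$ and $\hat\delta=\delta\sigma^{1-J}$. Let $\br:\R^2\to\R^3$ be smooth, with
\[
\|\mathrm{Id}-D\br^tD\br-\delta H_0\|_0\le\varrho\delta,\qquad\|D^2\br\|_0\le\delta^{1/2}\lambda .
\]
Then $\bar\br=\br*\Phi_{\kappa/\lambda}$ is an immersion. If $\bar N$ denotes its oriented unit normal, there is a smooth map $\hat\br$ such that
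\begin{gather*}
\|\mathrm{Id}-D\hat\br^tD\hat\br-\hat\delta H_0\|_0\le\varrho\hat\delta,\qquad\|D^2\hat\br\|_0\le\delta^{1/2}\lambda\sigma^{J+4},\\
\lambda\|\hat\br-\br\|_0+\|D\hat\br-D\br\|_0\le C\delta^{1/2},\qquad
\Big\|\hat\br-\bar\br-\frac{c\,\delta^{1/2}}{\mu}\chi\,W(\mu\,\cdot)\bar N\Big\|_0\le\frac{C\delta^{1/2}}{\sigma\mu}.
\end{gather*}
\end{proposition}

Let $\beta=\frac{3J+7}{2J-2}>\frac32$. Since $\theta<1/3$, we can choose $J$ so large that
\[
\beta':=\frac12-\theta\Big(\beta+\frac{J+4}{J^2}\Big)>0 .
\]
For small $\delta_0$ define
\[
\sigma_q=\delta_q^{-1/J^2},\qquad\delta_{q+1}=\delta_q\sigma_q^{1-J},\qquad\lambda_q=\delta_q^{-\beta},\qquad\mu_q=\sigma_q\lambda_q,\qquad\tau_q=\delta_q^{1/2}.
\]
Then $\delta_{q+1}^{1/2}\lambda_{q+1}=\delta_q^{1/2}\lambda_q\sigma_q^{J+4}$, so the proposition can be iterated, starting from the linear map $\br_0(x)=((\mathrm{Id}-\delta_0H_0)^{1/2}x,0)$. By interpolation, the resulting maps satisfy
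\[
\|\br_{q+1}-\br_q\|_{C^{1,\theta}}\le C\delta_q^{1/2}(\lambda_q\sigma_q^{J+4})^\theta=C\delta_q^{\beta'} .
\]
They converge to an isometric immersion $\br$ of class $C^{1,\theta}$ with $\|D\br-D\br_0\|_0\le C\delta_0^{1/2}$. Let $N$ be its normal, $\be=(1,0,1)/\sqrt2$ and $u=\br\cdot\be$. If $\delta_0$ is small, then $|\nabla u|<1$, $\partial_1u>0$ and $N\cdot\be>0$.

Put $v_q=\bar\br_q\cdot\be$ and $a=c\chi\,N\cdot\be$. Then $v_q\to u$ in $C^1$ and $\|D^2v_q\|_0\le\tau_q\mu_q/\sigma_q=o(\tau_q\mu_q)$. Also $\tau_q^3\mu_q\ge\delta_q^{3/2-\beta}\to\infty$. We have $\bar N_q\to N$ uniformly and $\|\br-\br_{q+1}\|_0\le C\tau_{q+1}/\lambda_{q+1}=o(\tau_q/\mu_q)$, so the last estimate of the proposition gives
\[
u=v_q+\frac{\tau_q}{\mu_q}\,a\,W(\mu_q\,\cdot)+z_q,\qquad\|z_q\|_0=o(\tau_q/\mu_q).
\]

Fix $s>0$, and let $\eps=s/\mu_q$ and $w_q=u_\eps-v_q$. For $k=0,1,2$, both $D^k((v_q)_\eps-v_q)$ and $D^k(z_q)_\eps$ are $o(\tau_q\mu_q^{k-1})$. Since $a$ is uniformly continuous, putting the derivatives on the kernel shows that
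\[
D^k\big(aW(\mu_q\,\cdot)\big)_\eps=\mu_q^k\big(\hat\Phi(s)\,a\,(D^kW)(\mu_q\,\cdot)+o(1)\big).
\]
Thus \eqref{e:waves} holds with amplitude $\hat\Phi(s)a$. Choose $\varphi\in C_c^\infty(B_1)$ equal to $x_1$ near $\spt\chi$, so that $L:=\cL_u(a^3)[\varphi]>0$. Choose $s,s'>0$ with $\hat\Phi(s)\ne\hat\Phi(s')$. Applying Lemma \ref{l:waves} for $s$ and $s'$ and subtracting, we obtain
\[
\D_g(u_{s/\mu_q})[\varphi]-\D_g(u_{s'/\mu_q})[\varphi]=\tau_q^3\mu_q\Big(\big(\hat\Phi(s)^3-\hat\Phi(s')^3\big)L+o(1)\Big).
\]
The right-hand side is unbounded, which proves (1).

\subsection{Proof of Theorem \ref{t:sharp} (2)}
We first show that the error produced by the waves can be prescribed almost at will.

\begin{lemma}\label{l:dense}
Let $v$ be smooth and admissible on $\bar\Omega$, with at most countably many critical points in $\Omega$. Then $\{\cL_v(a^3):a\in C_c^\infty(\Omega)\}$ is dense in $H^{-3}(\Omega)$.
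\end{lemma}

\begin{proof}
The cubes $a^3$ are dense in $L^1(\Omega)$, so the closure of this set is the closure of the subspace $\cL_v(L^1)$. Let $\varphi\in H_0^3(\Omega)$ annihilate this subspace, that is, $\langle dv,d\varphi\rangle_g=0$. For $t\ne0$ the set $\{\varphi=t\}$ is a compact subset of $\Omega$, invariant under the gradient flow of $v$. If it is nonempty, $v$ attains its maximum over it at a critical point. So the continuous function $\varphi$ takes only countably many values on $\R^2$, and therefore vanishes. The Hahn--Banach theorem concludes the proof.
\end{proof}

From now on $v_\eps$ means $v$ when $\eps=0$. Fix $\delta_0,\eps_0\in(0,1)$ such that $v_\eps$ is admissible on $\bar\Omega$ whenever $\|v-\underline u\|_{C^1(\R^2)}\le\delta_0$ and $0\le\eps\le\eps_0$. Let $\mathcal U$ be the set of smooth $v$ with $\|v-\underline u\|_{C^1(\R^2)}<\delta_0$. The point of the next lemma is that it controls all mollification scales at once.

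\begin{lemma}\label{l:correct}
Let $v\in\mathcal U$, $G\in H^{-3}(\Omega)$ and $\delta>0$. There are $w\in C_c^\infty(\R^2)$ and $\psi:[0,\eps_0]\to[-1,1]$ with $\psi(0)=1$ such that $v+w\in\mathcal U$, $\|w\|_{C^{1,1/3}}\le\delta$, and
\[
\big\|\D_g\big((v+w)_\eps\big)-\D_g(v_\eps)-\psi(\eps)G\big\|\le\delta\qquad\text{for all }0\le\eps\le\eps_0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one wave.} Let $v'\in\mathcal U$, $a\in C_c^\infty(\Omega)$ and $w^\lambda=\lambda^{-4/3}aW(\lambda\,\cdot)$. We claim that
\begin{equation}\label{e:uniform}
\lim_{\lambda\to\infty}\ \sup_{0\le\eps\le\eps_0}\big\|\D_g\big((v'+w^\lambda)_\eps\big)-\D_g(v'_\eps)-\hat\Phi(\eps\lambda)^3\cL_{v'}(a^3)\big\|=0 .
\end{equation}
It suffices to check this along sequences with $\lambda_n\to\infty$, $\eps_n\to\eps_*$ and $\eps_n\lambda_n\to s\in[0,\infty]$. For $k=0,1,2$ we have, uniformly,
\[
\big(a\,(D^kW)(\lambda_n\,\cdot)\big)_{\eps_n}=\hat\Phi(s)\,a\,(D^kW)(\lambda_n\,\cdot)+o(1).
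\]
Indeed, if $s<\infty$ then $\eps_n\to0$, and if $s=\infty$ an integration by parts bounds the left-hand side by $C/(\eps_n\lambda_n)$. So Lemma \ref{l:waves} applies to $v'_{\eps_n}$ and $(w^{\lambda_n})_{\eps_n}$ with $\mu_n=\lambda_n$, $\tau_n=\lambda_n^{-1/3}$ and amplitude $\hat\Phi(s)a$. It gives the limit $\hat\Phi(s)^3\cL_{v'_{\eps_*}}(a^3)$. Since $\eps_*=0$ or $\hat\Phi(s)=0$, this proves \eqref{e:uniform}.

\emph{Step 2: many waves.} By Sard's theorem we can add to $v$ a function in $C_c^\infty(\R^2)$, linear near $\bar\Omega$ and arbitrarily small in $C^2$, so that all critical points in $\Omega$ become nondegenerate. This changes $\D_g(v_\eps)$ arbitrarily little, uniformly in $\eps$. We may therefore assume that Lemma \ref{l:dense} applies to $v$, and choose $a$ with $\|\cL_v(a^3)-G\|\le\delta/3$. For an integer $M$ let
\[
v^0=v,\qquad v^k=v^{k-1}+M^{-1/3}\lambda_k^{-4/3}aW(\lambda_k\,\cdot)\quad(1\le k\le M),\qquad w=v^M-v .
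\]
If $\lambda_1\ge1$ and $\lambda_{k+1}\ge2\lambda_k$, then $\|w\|_{C^1}\le C_aM^{-1/3}$ and
\begin{equation}\label{e:lacunary}
|\nabla w(x+z)-\nabla w(x)|\le C_aM^{-1/3}\sum_{k=1}^M\lambda_k^{-1/3}\min(1,\lambda_k|z|)\le C_aM^{-1/3}|z|^{1/3},
\end{equation}
with $C_a$ depending only on $a$. Fix $M$ so large that $\|w\|_{C^{1,1/3}}\le\delta$ for all such frequencies. Then choose $\lambda_1,\dots,\lambda_M$ successively, so large that $v^k\in\mathcal U$, that $\|\cL_{v^k}(a^3)-\cL_v(a^3)\|\le\delta/3$, and that, by \eqref{e:uniform},
\[
\Big\|\D_g(v^k_\eps)-\D_g(v^{k-1}_\eps)-\frac1M\hat\Phi(\eps\lambda_k)^3\cL_{v^{k-1}}(a^3)\Big\|\le\frac{\delta}{3M}\qquad(0\le\eps\le\eps_0).
\]
Summing over $k$ proves the lemma with $\psi(\eps)=M^{-1}\sum_k\hat\Phi(\eps\lambda_k)^3$.
\end{proof}

Now let $0<\delta<\delta_0$ and $u^0=\underline u$. Given $u^{n-1}$, apply the lemma with $G=-\D_g(u^{n-1})$ and $2^{-n}\delta$ in place of $\delta$, and put $u^n=u^{n-1}+w$. The sequence converges to some $u$ with $\|u-\underline u\|_{C^{1,1/3}}\le\delta$. Taking $\eps=0$ in the lemma gives $\|\D_g(u^n)\|\le2^{-n}\delta$. Hence, for $n\ge1$,
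\[
\sup_{0\le\eps\le\eps_0}\|\D_g(u^{n+1}_\eps)-\D_g(u^n_\eps)\|\le2^{-n}\delta+2^{-n-1}\delta .
\]
So the continuous maps $\eps\mapsto\D_g(u^n_\eps)$ from $[0,\eps_0]$ to $H^{-3}(\Omega)$ converge uniformly. Their limit is continuous, equals $\D_g(u_\eps)$ for $\eps>0$, and vanishes at $\eps=0$. Thus $u$ is a weak solution, which proves the first assertion.

For the second, suppose that $\underline u$ is a $C^1(\bar\Omega)$ limit of components of $C^1$ isometric immersions. As in the proof of Theorem \ref{t:main}(1), the corresponding metrics have developments. By Lemma \ref{l:dev}(2) so does $g-d\underline u^2$, and Proposition \ref{p:necessary} shows that $\underline u$ solves \eqref{e:darboux}. This completes the proof of Theorem \ref{t:sharp}.

\begin{remark}\label{r:besov}
Every metric admits a function $\underline u$ as in Theorem \ref{t:sharp}(2) which is not a solution: take a narrow bump with small gradient and a large Hessian at its maximum. Lemma \ref{l:correct} with $\eps=0$ shows that $\D_g$ is discontinuous in the $C^{1,1/3}$ norm at every smooth admissible function. Finally, the first inequality in \eqref{e:lacunary} bounds the norm of $w$ in the Besov space $B^{4/3}_{\infty,q}$ by $C_aM^{1/q-1/3}$. So Theorem \ref{t:sharp}(2) holds in $B^{4/3}_{\infty,q}$ for every $q>3$, whereas $B^{4/3}_{\infty,3}\subset X(\Omega)$.
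\end{remark}

\appendix

\section{The stage: a proof of Proposition \ref{p:stage}}

The method is that of \cite{CHI-NK}, namely iterated integration by parts combined with an absorption argument going back to K\"all\'en \cite{Kallen}. The reduction to a quadratic problem in Step 1 is as in \cite{IL}. We give the details because we need to prescribe the first oscillation.

Write $F=O_\mu(K)$ if $\|D^kF\|_0\le C_kK\mu^k$ for all $k\ge0$, with $C_k$ depending only on $k$, $J$, $\chi$ and $\Phi$. Every symmetric matrix is uniquely of the form $A=\sum_jL_j(A)\,n_j\otimes n_j$, with $L_j$ linear and $L_j(H_0)=1$. Fix $\varrho$ such that $L_j(A)\ge1/2$ whenever $|A-H_0|\le4\varrho$. By taking $\delta_*$ small we may assume that $\sigma$ is as large as we wish.

\emph{Step 1: reduction.} In the variable $y=\lambda x$ put
\[
A=\delta^{-1}\big(\mathrm{Id}-D\bar\br^tD\bar\br-\hat\delta H_0\big),\qquad b=\delta^{-1/2}\lambda^{-1}\,\bar N\cdot D^2\bar\br .
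\]
With $\ell=\kappa/\lambda$, the commutator estimate \cite[Lemma 1]{CDS} gives
\[
\big\|D^k\big((D\br^tD\br)_\ell-D\bar\br^tD\bar\br\big)\big\|_0\le C_k\ell^{2-k}\|D^2\br\|_0^2\le C_k\kappa^2\delta\,\ell^{-k}.
\]
Fixing $\kappa$ small, we find that $\bar\br$ is an immersion, that $|A-H_0|\le2\varrho$, and that $A,b=O_1(1)$ as functions of $y$. Let $v_0(y)=c\,\sigma^{-1}\chi(y/\lambda)W(\sigma y)$. We shall construct a function $v$ and a vector field $w$ with
\begin{equation}\label{e:vk}
\begin{gathered}
\|\nabla v\otimes\nabla v+2\sym Dw-2vb-A\|_0\le C\sigma^{-J},\\
\sigma^2\big(\|v-v_0\|_0+\|w\|_0\big)+\|\nabla v\|_0+\|Dw\|_0+\sigma^{-J-3}\big(\|D^2v\|_0+\|D^2w\|_0\big)\le C .
\end{gathered}
\end{equation}
Given these, let $\Theta=D\bar\br(D\bar\br^tD\bar\br)^{-1}$ and
\[
\hat\br(x)=\bar\br(x)+\frac{\delta^{1/2}}{\lambda}\,v(\lambda x)\bar N(x)+\frac\delta\lambda\,\Theta(x)w(\lambda x).
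\]
We have $\|D^k\bar N\|_0+\|D^k\Theta\|_0\le C\delta^{1/2}\lambda^k$ for $k=1,2$. Using $D\bar\br^t\bar N=0$, $D\bar\br^t\Theta=\mathrm{Id}$ and $D\bar\br^tD\bar N=-\bar N\cdot D^2\bar\br$, we obtain
\[
D\hat\br^tD\hat\br=D\bar\br^tD\bar\br+\delta\big(\nabla v\otimes\nabla v+2\sym Dw-2vb\big)+O(\delta^{3/2}).
\]
Since $\delta^{1/2}\le\sigma^{-J}$, it follows that $\|\mathrm{Id}-D\hat\br^tD\hat\br-\hat\delta H_0\|_0\le C\delta\sigma^{-J}\le\varrho\hat\delta$. Also $\|D^2\hat\br\|_0\le C\delta^{1/2}\lambda\sigma^{J+3}\le\delta^{1/2}\lambda\sigma^{J+4}$. The other two estimates follow from \eqref{e:vk} and $\lambda\|\bar\br-\br\|_0+\|D\bar\br-D\br\|_0\le C\delta^{1/2}$.

\emph{Step 2: amplitudes.} Let $\mu_0=\sigma$, $\mu_1=\sigma^2$, $\mu_2=\sigma^3$ and $\mu_3=\sigma^{J+3}$. For $c$ small, $A'=A-\nabla v_0\otimes\nabla v_0+2v_0b$ satisfies $|A'-H_0|\le3\varrho$ and $A'=O_{\mu_0}(1)$. Starting from $a^{(0)}=0$, define for $j=1,2,3$
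\[
a_j^{(l+1)}=L_j\Big(A'-\sum_{i=1}^2\mu_i^{-2}\,\nabla a_i^{(l)}\otimes\nabla a_i^{(l)}\Big)^{1/2}.
\]
By induction, for $l\le J$ these are well defined, $a^{(l)}=O_{\mu_0}(1)$ and $a^{(l+1)}-a^{(l)}=O_{\mu_0}(\sigma^{-2l})$. Writing $a^{(J)}=(a_1,a_2,\bar a_3)$, we have $\bar a_3^2\ge1/2$ and
\begin{equation}\label{e:kallen}
A'=\sum_{j=1}^2\big(a_j^2\,n_j\otimes n_j+\mu_j^{-2}\nabla a_j\otimes\nabla a_j\big)+\bar a_3^2\,n_3\otimes n_3+O(\sigma^{-J}).
\end{equation}

\emph{Step 3: corrugations.} A function $a_3=O_{\mu_2}(1)$ will be chosen below. For $j=1,2,3$ let $t_j=\mu_j\,n_j\cdot y$ and
\[
v_j=\frac{\sqrt2\,a_j}{\mu_j}\sin t_j,\qquad
w_j=-v_j\sum_{0\le i<j}\nabla v_i-\frac{a_j^2}{4\mu_j}\sin(2t_j)\,n_j,\qquad
b_j=b+\sum_{0\le i<j}D^2v_i .
\]
Then $v_j,w_j=O_{\mu_j}(\mu_j^{-1})$ and $b_j=O_{\mu_{j-1}}(\mu_{j-1})$. With $v=v_0+\dots+v_3$, a direct computation gives
\begin{equation}\label{e:expand}
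\nabla v\otimes\nabla v+2\sym D\Big(\sum_{j=1}^3w_j\Big)-2vb=A-A'+\sum_{j=1}^3\big(a_j^2\,n_j\otimes n_j+\mu_j^{-2}\nabla a_j\otimes\nabla a_j+R_j\big),
\end{equation}
where
\[
R_j=\frac{a_j}{\mu_j}\sin(2t_j)\,n_j\odot\nabla a_j-\frac{\cos(2t_j)}{\mu_j^2}\,\nabla a_j\otimes\nabla a_j-\frac{2\sqrt2\,a_j}{\mu_j}\sin(t_j)\,b_j .
\]
Thus $R_j$ is the real part of a sum of terms $e^{ikt_j}M$ with $k\in\{1,2\}$ and $M=O_{\mu_{j-1}}(\mu_{j-1}/\mu_j)$. Note that $R_1$ and $R_2$ do not involve $a_3$.

For $j=1,2$ the vectors $n_j$ and $n_3$ are independent, so $M=2\alpha\odot n_j+\beta\,n_3\otimes n_3$ with $\alpha$ and $\beta$ linear in $M$. Then
\[
e^{ikt_j}M=2\sym D\Big(\frac{e^{ikt_j}}{ik\mu_j}\alpha\Big)+e^{ikt_j}\beta\,n_3\otimes n_3-\frac{2e^{ikt_j}}{ik\mu_j}\sym D\alpha .
\]
The last term has the same form as the left-hand side, and is smaller by a factor $\sigma$. Repeating this $J$ times and taking real parts, we obtain
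\[
R_1+R_2=2\sym Dw'+F\,n_3\otimes n_3+O(\sigma^{-J}),
\]
where $F=O_{\mu_2}(\sigma^{-1})$ and $w'$ is a sum of fields of class $O_{\mu_j}(\mu_j^{-1})$, $j=1,2$.

Finally set $a_3=(\bar a_3^2-F)^{1/2}=O_{\mu_2}(1)$ and $w=w_1+w_2+w_3-w'$. Both $R_3$ and $\mu_3^{-2}\nabla a_3\otimes\nabla a_3$ are $O(\mu_2/\mu_3)=O(\sigma^{-J})$. The first line of \eqref{e:vk} now follows from \eqref{e:kallen} and \eqref{e:expand}, and the second from the bounds on $v_j$, $w_j$ and $w'$. \qed

\begin{thebibliography}{99}

\bibitem{BJ} E. Baer and D. Jerison, Optimal function spaces for continuity of the Hessian determinant as a distribution, \emph{J. Funct. Anal.} 269 (2015), 1482--1514.

\bibitem{Borisov} Yu. F. Borisov, The parallel translation on a smooth surface. I, \emph{Vestnik Leningrad. Univ.} 13 (1958), no. 7, 160--171, and its sequels.

\bibitem{BN} H. Brezis and H.-M. Nguyen, The Jacobian determinant revisited, \emph{Invent. Math.} 185 (2011), 17--54.

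\bibitem{CHI-NK} W. Cao, J. Hirsch and D. Inauen, A Nash--Kuiper theorem for isometric immersions beyond Borisov's exponent, arXiv:2503.13867.

\bibitem{CHI} W. Cao, J. Hirsch and D. Inauen, Isometric immersions and weak solutions to the Darboux equation, arXiv:2508.05230.

\bibitem{CI} W. Cao and D. Inauen, Rigidity and flexibility of isometric extensions, \emph{Comment. Math. Helv.} 99 (2024), 39--80.

\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, \emph{Nonlinearity} 21 (2008), 1233--1252.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings, in \emph{Nonlinear Partial Differential Equations}, Abel Symp. 7, Springer, 2012, 83--116.

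\bibitem{DI} C. De Lellis and D. Inauen, $C^{1,\alpha}$ isometric embeddings of polar caps, \emph{Adv. Math.} 363 (2020), 106996.

\bibitem{DIS} C. De Lellis, D. Inauen and L. Sz\'ekelyhidi Jr., A Nash--Kuiper theorem for $C^{1,1/5-\delta}$ immersions of surfaces in 3 dimensions, \emph{Rev. Mat. Iberoam.} 34 (2018), 1119--1152.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{HH} Q. Han and J.-X. Hong, \emph{Isometric Embedding of Riemannian Manifolds in Euclidean Spaces}, Math. Surveys Monogr. 130, Amer. Math. Soc., 2006.

\bibitem{IL} D. Inauen and M. Lewicka, Flexibility for the Monge--Amp\`ere system implies flexibility for isometric immersions into Riemannian manifolds, arXiv:2611.24712.

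\bibitem{Kallen} A. K\"all\'en, Isometric embedding of a smooth compact manifold with a metric of low regularity, \emph{Ark. Mat.} 16 (1978), 29--50.

\bibitem{Kuiper} N. H. Kuiper, On $C^1$-isometric imbeddings. I, II, \emph{Indag. Math.} 17 (1955), 545--556, 683--689.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{NN} I. Newell and L. Nguyen, Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity, arXiv:2607.02412.

\end{thebibliography}

\end{document}
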